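\documentclass[a4paper,11pt,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\PE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Adaptive Equi-Energy Sampler:\\ Convergence without Drift Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

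\begin{document}

\maketitle

\section*{Abstract}

The Equi-Energy sampler runs several processes at different temperatures and
lets each of them jump to past states of a hotter one, inside energy rings that
may be fixed or adapted. On general state spaces, its convergence has so far
been proved only under quantitative assumptions on the local kernels, such as
geometric drift and minorization, and mostly for smoothed or simplified versions
of the algorithm.

We show that no such assumption is needed. Suppose that the hottest chain is
positive Harris recurrent, that the other local kernels preserve their targets
and connect the rings, and that the mass of the rings does not vanish. Then, for
any number of levels and any absolutely continuous initial distribution, the
strong law of large numbers holds for every integrable function and the
marginals converge in total variation. For Metropolis--Hastings kernels with
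bounded proposal densities this holds from every starting point. The rings may
be hard or soft and need not converge. The result covers the original sampler of
Kou, Zhou and Wong, and the adaptive sampler of Schreck, Fort and Moulines with
empirical quantile rings, whose convergence was left open beyond two levels.
Counterexamples show that neither the condition on the mass of the rings nor the
condition on the start can be omitted.

\bigskip

\noindent Keywords: interacting Markov chain Monte Carlo, equi-energy sampler,
Harris recurrence, law of large numbers, total variation, empirical quantiles.

\section{Introduction}

The validity of Markov chain Monte Carlo (MCMC) rests on two theorems which ask
very little of the chain. If it is Harris recurrent with invariant distribution
$\pi$, the time average of every $\pi$-integrable function converges almost
surely. If it is also aperiodic, its distribution converges to $\pi$ in total
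variation \cite{MT,Tierney}. No information on the tails of $\pi$ or on the
speed of mixing is required.

For multimodal targets, Kou, Zhou and Wong \cite{KZW} proposed to replace the
single chain by $K$ interacting processes. In their {\em Equi-Energy} (EE)
sampler, the state space is cut into energy rings. Each process mixes local
moves with jumps to past states of the next hotter process which lie in its
current ring. Good rings are hard to guess, and the {\em Adaptive Equi-Energy}
(AEE) sampler of Schreck, Fort and Moulines \cite{SFM} learns them during the
run, typically from empirical quantiles of the energy. These processes are not
Markov chains, and the two theorems above do not apply to them.

Convergence of EE was asserted in \cite[Theorem 2]{KZW} under purely qualitative
conditions: the hottest chain is irreducible and aperiodic, the rings have
positive mass, and the other local kernels connect adjacent rings. Atchad\'e and
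Liu \cite{AL} observed that the proof is incomplete, and Andrieu, Jasra, Doucet
and Del Moral \cite{AJDD08} that the alternative proof of \cite{AL} concerns a
different process. A strong law of large numbers (s-LLN) is proved in
\cite{AJDD08} for two levels, bounded functions and uniformly ergodic kernels,
and the case of more levels is described there as a research problem. Hua and
Kou \cite{HK} gave a complete proof for countable state spaces. On general
spaces, Pillai and Smith \cite{PS} obtained ergodicity and finite sample bounds
by curvature methods. The sampler {\em without} rings is better understood: see
\cite{A10,AJDD11,FMP} for its convergence under geometric drift conditions,
\cite{FMPV} for a central limit theorem and \cite{AW} for rates.

The closest result to ours is \cite[Theorem 3.3]{SFM}, which allows $K$ levels
and adaptive rings. It assumes a bounded continuous density, Feller kernels
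satisfying a geometric drift and a minorization condition at every level, and
smoothed (``soft'') rings whose boundaries converge with polynomially small
increments. It gives weak convergence of the marginals, and an s-LLN for
continuous functions dominated by a power $a<1$ of the drift function. For
empirical quantiles, the assumptions on the rings are checked only when $K=2$,
with $a<3/4$; the case $K>2$ is left open \cite[Section 3.3]{SFM}.

In this paper we prove the analogues of the two classical theorems for EE and
AEE, with any number of levels and with hard or soft rings
(Theorem~\ref{theo:main}). The s-LLN holds for all integrable functions and the
marginals converge in total variation. We use no drift, minorization or
continuity assumption. The density may be unbounded, all local kernels but the
first may be reducible, and the rings need neither converge nor change slowly.
Two side conditions remain: the mass of the rings must not vanish, and the
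sampler must not start from an exceptional point. We show that the s-LLN can
fail without either of them, even if all local kernels are aperiodic and
positive Harris recurrent.

The proof rests on the observation that the jumps by themselves stabilize the
sampler. Between two jumps, a process is dominated by a killed version of its
local chain, and invariance alone makes the potential of this killed chain
integrable. A forerunner is the remark in \cite[Section 2.3]{A10} that, without
rings and with bounded weights, the limiting kernel is uniformly ergodic
whatever the local kernel. As in \cite{AJDD08,FMP}, we compare finitely many
steps of the sampler with steps of an ideal kernel. We do so through a uniform
law of large numbers, a possibility mentioned in \cite[Remark 3]{AJDD08}. The
ideal kernels are handled by an inequality of weak Poincar\'e type, in the
spirit of \cite{RW}.

Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:main} states
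the convergence theorem and discusses its assumptions, and
Section~\ref{sec:appli} applies it to the samplers of \cite{KZW} and \cite{SFM}.
The proofs are in the Appendix.

\section{Presentation of the algorithm}\label{sec:algo}

\subsection{Notations}

The state space $(\X,\mathcal X)$ has a countably generated $\sigma$-field and
carries a $\sigma$-finite measure $\mu$. All functions on $\X$ are measurable.
For a nonnegative kernel $P$, a measure $\theta$ and a function $f$, we use the
usual notations $Pf$, $\theta P$ and $\theta(f)$. We write $fP$ for the kernel
$f(x)P(x,\rmd y)$ and $\mathrm{Id}$ for the identity kernel. Inequalities
between measures or kernels are understood setwise. We set
$\|\theta\|_{\mathrm{TV}}=\sup_{|f|\le1}|\theta(f)|$, and for
$W:\X\to[1,\infty)$ we let $\cL_W$ be the set of functions $f$ with
$\sup|f|/W<\infty$.

The target has an unnormalized density $\pi_u:\X\to(0,\infty)$ with respect to
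$\mu$. We denote by $\cB_C$ the set of functions $\varphi\circ\pi_u$, where
$\varphi$ is a real function on the range of $\pi_u$ whose supremum norm and
total variation are at most $C$.

\subsection{The Equi-Energy sampler}

Let $\pi_1,\dots,\pi_K$ be probability measures, $\pi_K$ being the target, and
let $w_k$ be a density of $\pi_k$ with respect to $\pi_{k-1}$. The standard
choice is the tempered ladder
\begin{equation}\label{eq:ladder}
\pi_k(\rmd x)\propto\pi_u^{\beta_k}(x)\,\mu(\rmd x),\qquad
w_k\propto\pi_u^{\beta_k-\beta_{k-1}},\qquad 0<\beta_1<\dots<\beta_K=1 .
\end{equation}
Fix $\eps\in(0,1)$ and local Markov kernels $P^{(1)},\dots,P^{(K)}$. The sampler
builds processes $Y^{(1)},\dots,Y^{(K)}$, with empirical measures
\[
\theta^{(k)}_n=\frac1n\sum_{i=1}^n\delta_{Y^{(k)}_i}.
\]
The first process is a Markov chain with kernel $P^{(1)}$. For $k\ge2$, the
half-line is cut into intervals $H_1,\dots,H_S$, which define the rings
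$\{\pi_u\in H_\ell\}$. From $Y^{(k)}_n=x$, the process moves according to
$P^{(k)}$ with probability $1-\eps$. Otherwise it draws $y$ from
$\theta_n^{(k-1)}$ conditioned on the ring of $x$, and it jumps to $y$ with
probability $1\wedge(w_k(y)/w_k(x))$.

\subsection{The Adaptive Equi-Energy sampler}

We call {\em ring system} a family $h=(h_1,\dots,h_S)$ of $[0,1]$-valued
functions in $\cB_2$. The two examples in \cite{SFM} are the {\em hard} and the
{\em soft} rings,
\[
h_\ell(x)=\un_{H_\ell}(\pi_u(x))\qquad\text{and}\qquad
h_\ell(x)=\big(1-r^{-1}\mathrm{dist}(\pi_u(x),H_\ell)\big)_+ ,
\]
where $r>0$, and $h_\ell=0$ if $H_\ell=\emptyset$. For a probability measure
$\theta$, set
\[
g_h(x,y)=\sum_{\ell=1}^Sh_\ell(x)h_\ell(y),\qquad
G_{\theta,h}(x)=\int g_h(x,y)\,\theta(\rmd y).
\]
Both functions are bounded by $S$. If $\inf G_{\theta,h}>0$, a jump from $x$ is
proposed according to $g_h(x,y)\theta(\rmd y)/G_{\theta,h}(x)$ and accepted with
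probability $1\wedge\frac{w_k(y)G_{\theta,h}(x)}{w_k(x)G_{\theta,h}(y)}$. The
accepted jumps are therefore described by the kernel
\begin{equation}\label{eq:J}
J^{(k)}_{\theta,h}(x,\rmd y)=\eps\,\rho^{(k)}_{\theta,h}(x,y)\,\theta(\rmd y),
\quad
\rho^{(k)}_{\theta,h}(x,y)=g_h(x,y)
\Big[\frac1{G_{\theta,h}(x)}\wedge\frac{w_k(y)}{w_k(x)G_{\theta,h}(y)}\Big],
\end{equation}
and a full transition by
\begin{equation}\label{eq:P}
P^{(k)}_{\theta,h}=Q^{(k)}_{\theta,h}+J^{(k)}_{\theta,h},\qquad
Q^{(k)}_{\theta,h}=(1-\eps)P^{(k)}+\big(\eps-J^{(k)}_{\theta,h}1\big)\mathrm{Id}.
\end{equation}
If $\inf G_{\theta,h}=0$, no jump is attempted and $P^{(k)}_{\theta,h}=P^{(k)}$.

At time $n$, level $k\ge2$ uses a ring system $h^{(k)}_n$ which may be
{\em any} function of $\{Y^{(l)}_i: i\le n,\ l<k\}$, subject only to the
measurability of the quantities above. Let $\cG^{(k)}$ be the $\sigma$-field
generated by $Y_0^{(k)}$ and the whole trajectories $Y^{(1)},\dots,Y^{(k-1)}$.
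Given $\cG^{(k)}$, the process $Y^{(k)}$ is an inhomogeneous Markov chain with
kernels
\[
P^{(k)}_0=P^{(k)},\qquad P^{(k)}_n=P^{(k)}_{\theta_n^{(k-1)},\,h_n^{(k)}}\quad(n\ge1).
\]
Fixed hard rings give back EE.

\section{Convergence of the Adaptive Equi-Energy sampler}\label{sec:main}

\subsection{Assumptions}

\begin{itemize}
\item[{\bf E1}] $\pi_1$ is equivalent to $\mu$, and for $k\ge2$ the density
$w_k:\X\to(0,\infty)$ is a nondecreasing function of $\pi_u$.
\item[{\bf E2}] $\pi_kP^{(k)}=\pi_k$ for every $k$, and $P^{(1)}$ is Harris
recurrent.
\end{itemize}
Condition E1 holds for \eqref{eq:ladder} as soon as these measures can be
normalized. It also holds for the ladder with truncated energies of \cite{KZW}.

We say that $P^{(k)}$ {\em connects} the ring system $h$ if there is no set $A$
with $0<\pi_k(A)<1$ such that
\begin{equation}\label{eq:closed}
P^{(k)}(x,A)=1\ \text{ for $\mu$-a.e. }x\in A
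\qquad\text{and}\qquad g_h=0\quad\mu\otimes\mu\text{-a.e. on }A\times A^c .
\end{equation}
\begin{itemize}
\item[{\bf E3}] For every $k\ge2$, with probability one,
\begin{enumerate}[(a)]
\item $\liminf_n\ \inf_x G_{\theta_n^{(k-1)},h_n^{(k)}}(x)>0$;
\item $P^{(k)}$ connects every pointwise limit of a subsequence of
$(h^{(k)}_n)_n$.
\end{enumerate}
\end{itemize}
The last assumption concerns the start of the algorithm.
\begin{itemize}
\item[{\bf E4}] At least {\em one} of the following holds.
\begin{enumerate}[(a)]
\item The law of each $Y_0^{(k)}$ is absolutely continuous with respect to
$\mu$.
\item For every $k\ge2$ and $x\in\X$ there is $C(x)<\infty$ such that
\[
P^{(k)}(x,\rmd y)\le\delta_x(\rmd y)+C(x)\,(1\wedge w_k(y))\,\pi_{k-1}(\rmd y).
\]
\item The $w_k$ are bounded, and $W_1,\dots,W_K:\X\to[1,\infty)$ are functions
such that $\pi_1(W_1)<\infty$ and, for $k\ge2$, $W_k\in\cL_{W_{k-1}}$ and
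$\sup(P^{(k)}W_k-W_k)<\infty$.
\end{enumerate}
\end{itemize}
In cases (b) and (c) the initial distribution is arbitrary. In case (c) one may
always take $W_k\equiv1$, so that only the boundedness of the $w_k$ is a
restriction.

\subsection{Convergence results}

\begin{theorem}\label{theo:main}
Assume E1--E4 and let $k\in\{2,\dots,K\}$.
\begin{enumerate}[(a)]
\item Under E4(a) or E4(b), for every $f:\X\to\Rset$ with $\pi_k(|f|)<\infty$,
\[
\lim_{n\to\infty}\frac1n\sum_{i=1}^nf(Y^{(k)}_i)=\pi_k(f)\qquad\PP\text{-a.s.}
\]
Under E4(c), this holds for every $f\in\cL_{W_k}$.
\item $\lim_{n\to\infty}\|\PP(Y^{(k)}_n\in\cdot)-\pi_k\|_{\mathrm{TV}}=0$.
\item For every bounded $f$, with probability one,
$\PE[f(Y_n^{(k)})\,|\,\cG^{(k)}]\to\pi_k(f)$, and $\varpi_n(f)\to\pi_k(f)$ for
any choice of invariant probability measures $\varpi_n$ of the kernels
$P_n^{(k)}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:proof}. No aperiodicity is assumed, even
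in~(b).

Theorem~\ref{theo:main} contains the convergence statements of
\cite[Theorem 3.3]{SFM}. Indeed, the hypotheses of that theorem imply E1, E2,
and E4(c) with its drift functions $W_k$. Condition E3(a) is its part (a), and
E3(b) follows from irreducibility, as explained below. In that setting, we thus
obtain convergence in total variation and the s-LLN on the whole of $\cL_{W_k}$
from every start. We obtain the s-LLN on $L^1(\pi_k)$ from every absolutely
continuous start.

\subsection{Comments on Assumption E3}\label{sec:E3}

Condition E3(b) holds for all rings if $P^{(k)}$ is $\phi$-irreducible, because
a set $A$ as in \eqref{eq:closed} would provide a second invariant probability
measure $\pi_k(\cdot\,|A)$. For hard or soft rings, E3(a) can always be enforced
by merging every ring whose empirical mass is below a fixed threshold with a
neighbour. The usual rules need no such safeguard.

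For $0=p_0<p_1<\dots<p_{S-1}<1$, the {\em empirical quantile rings} at level $k$
are given by $H_{n,\ell}=[\xi_{n,\ell-1},\xi_{n,\ell})$, where $\xi_{n,0}=0$,
$\xi_{n,S}=\infty$ and
\[
\xi_{n,\ell}=\inf\{s:\ \theta_n^{(k-1)}(\pi_u\le s)\ge p_\ell\},\qquad
1\le\ell\le S-1 .
\]

\begin{proposition}\label{prop:rings}
Assume E1, E2, E3(b) and E4. Then E3(a) holds if, at each level $k\ge2$, the
rings are hard or soft and satisfy one of the following conditions.
\begin{enumerate}[(i)]
\item $\liminf_n\min_\ell\pi_{k-1}(h^{(k)}_{n,\ell})>0$ with probability one.
\item They are the empirical quantile rings, and there is no pair
$(s,\ell)$ with $s>0$ and $1\le\ell\le S-1$ such that
\begin{equation}\label{eq:atom}
\pi_{k-1}(\pi_u<s)=p_{\ell-1}\qquad\text{and}\qquad
\pi_{k-1}(\pi_u\le s)\ge p_\ell .
\end{equation}
\end{enumerate}
\end{proposition}

The situation \eqref{eq:atom} requires an atom of the energy which is as heavy
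as a whole ring and begins exactly at the order $p_{\ell-1}$. It never occurs if
the level sets of $\pi_u$ are $\mu$-null. The quantiles of $\pi_u$ need not be
unique, so the boundaries $\xi_{n,\ell}$ may oscillate forever. The exception
\eqref{eq:atom} cannot be ignored.

\begin{proposition}\label{prop:cex:rings}
There are a countable state space, a density $\pi_u$ with values in $[1,2]$, and
irreducible, aperiodic kernels $P^{(1)},P^{(2)}$, reversible for the ladder
\eqref{eq:ladder}, with the following property. For AEE with $K=2$, $S=3$ and
hard empirical quantile rings of orders $1/3$ and $2/3$, there is a state $o$
such that $\theta_n^{(2)}(\{o\})$ does not converge to $\pi_2(\{o\})$ in
probability. Conditions E1, E2, E3(b) and E4(a) hold in this example.
\end{proposition}

\subsection{Comments on Assumption E4}\label{sec:E4}

Consider the ladder \eqref{eq:ladder}. Condition E4(c) holds with $W_k\equiv1$
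if $\pi_u$ is bounded. Condition E4(b) holds if each $P^{(k)}$ is a
Metropolis--Hastings kernel with a bounded proposal density $q$ with respect to
$\mu$. Indeed, the density of its accepted moves is
\[
q(x,y)\wedge\frac{\pi_u^{\beta_k}(y)\,q(y,x)}{\pi_u^{\beta_k}(x)}
\le C'(x)\big(1\wedge\pi_u^{\beta_k}(y)\big)
\le C'(x)\big(\pi_u^{\beta_{k-1}}(y)\wedge\pi_u^{\beta_k}(y)\big).
\]

A positive Harris chain forgets any starting point, so one might expect E4 to be
superfluous. However, level $k$ proposes the state $Y_1^{(k-1)}$ at time $n$
with probability of order $1/n$, and may thus return to it infinitely often.

\begin{proposition}\label{prop:cex:start}
Each of the following occurs for some sampler satisfying E1--E3, with $K=2$,
$S=1$, a deterministic start, and aperiodic positive Harris kernels
$P^{(1)},P^{(2)}$.
\begin{enumerate}[(a)]
\item $\pi_u$ is constant, both kernels are uniformly ergodic, and some
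$\pi_2$-integrable $f$ satisfies
$\PP(\limsup_n\theta^{(2)}_n(f)=\infty)\ge1/2$.
\item Some set $A$ with $\pi_2(A)=1$ satisfies
$\PP(\liminf_n\theta^{(2)}_n(A)=0)\ge1/2$.
\end{enumerate}
\end{proposition}

By (a), $\cL_{W_k}$ cannot be replaced by $L^1(\pi_k)$ under E4(c). By (b), E4
cannot be omitted even for bounded functions.
Propositions~\ref{prop:rings}--\ref{prop:cex:start} are proved in
Appendix~\ref{app:props}.

\section{Application to the standard samplers}\label{sec:appli}

Consider first EE with fixed rings $A_1,\dots,A_S$ of positive $\mu$-measure.
Let $\Gamma_k$ be the undirected graph on $\{1,\dots,S\}$ which has an edge
$\{\ell,\ell'\}$ whenever
$\int_{A_\ell}\pi_k(\rmd x)P^{(k)}(x,A_{\ell'})>0$.

\begin{corollary}\label{cor:EE}
Assume E1 and E2.
\begin{enumerate}[(a)]
\item Under E4(a), the s-LLN holds at every level and for every integrable
function if and only if $\Gamma_2,\dots,\Gamma_K$ are connected.
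\item If these graphs are connected and the $w_k$ are bounded, then from every
start and for every $k\ge2$, the law of $Y^{(k)}_n$ converges to $\pi_k$ in
total variation and the s-LLN holds for every bounded function.
\end{enumerate}
\end{corollary}

Part (b) proves \cite[Theorem 2]{KZW} on general state spaces. There the $w_k$
are bounded, and $P^{(1)}$ is an irreducible Metropolis--Hastings kernel, hence
Harris recurrent \cite[Corollary 2]{Tierney}. The algorithm of \cite{KZW} also
has burn-in periods, staggered starts and its own rule for empty rings. This
makes no difference: the induction step of Appendix~\ref{app:proof} uses the
form of $P^{(k)}_n$ only for large $n$, and the properties R1--R3 which it
propagates survive the deletion of finitely many terms of a process.

The second application is AEE with empirical quantiles and any number of levels.

\begin{corollary}\label{cor:AEE}
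Let $\mu$ be the Lebesgue measure on $\Rset^d$, and consider the ladder
\eqref{eq:ladder} with $K\ge2$. Assume that $\pi_u$ and $\pi_u^{\beta_1}$ are
integrable and that $\mu(\pi_u=s)=0$ for all $s$. Let each $P^{(k)}$ be a
Metropolis--Hastings kernel for $\pi_k$ with a positive bounded proposal
density, and use hard or soft empirical quantile rings. Then, from every start,
the law of $Y_n^{(K)}$ converges to $\pi_K$ in total variation, and the s-LLN
holds for every $\pi_K$-integrable $f:\Rset^d\to\Rset$.
\end{corollary}

This includes Gaussian random walk proposals for targets that are discontinuous,
unbounded or have polynomial tails.

\section{Conclusion}

The Equi-Energy sampler and its adaptive version are consistent under
qualitative conditions of the same kind as ordinary MCMC, and for the same class
of functions. They have two failure modes of their own: rings of vanishing mass
and exceptional starting points. Both are easily avoided in practice. Our
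results give no rate of convergence, and none can be expected under E1--E4, since
the first chain may converge arbitrarily slowly.

\appendix

\section{Results on the transition kernels}\label{app:kernels}

We assume E1, E2 and E4, and we select one case of E4 which holds. We fix
$k\ge2$ and an integer $m\ge1$. We write $\nu,\pi,w,P$ for
$\pi_{k-1},\pi_k,w_k,P^{(k)}$ and drop the superscript in \eqref{eq:J} and
\eqref{eq:P}.

\subsection{A killed kernel and its potential}

For $1\le l\le K$, define a class $\cC_l$ of functions, and define
$v:\X\to(0,1]$, as follows:
\[
\begin{array}{lll}
\text{under E4(a):}&\cC_l=\{f:\X\to[0,\infty],\ \pi_l(f)<\infty\},&v=1\wedge w;\\[2pt]
\text{under E4(b):}&\cC_l=\{f:\X\to[0,\infty),\ \pi_l(f)<\infty\},&v=1\wedge w;\\[2pt]
\text{under E4(c):}&\cC_l=\{f\in\cL_{W_l},\ f\ge0\},&v=1.
\end{array}
\]
In each case $\cC_l$ is a convex cone containing $1$, and $0\le f'\le f\in\cC_l$
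implies $f'\in\cC_l$. Choose $t\in(0,1]$ with $\nu(w<t)<1/(2mS)$, and set
\[
\kappa=\frac{\eps t}{2mS}\Big(1\wedge\frac1w\Big),\qquad
Q=(1-\eps)P+(\eps-\kappa)\mathrm{Id},\qquad R=\sum_{j\ge0}Q^j .
\]
The kernel $Q$ is deterministic and sub-Markovian, with $Q1=1-\kappa$.

\begin{lemma}\label{lem:killed}
\begin{enumerate}[(a)]
\item Every $f\in\cC_l$ is $\pi_l$-integrable, and is a.s.\ finite at all the
states of all the processes.
\item $1/v\in\cC_k$, and $vRf\in\cC_{k-1}$ for every $f\in\cC_k$.
\item If $\inf G_{\theta,h}\ge1/m$ and $\theta(w<t)\le1/(2mS)$, then
\[
Q_{\theta,h}\le Q\qquad\text{and}\qquad
J_{\theta,h}(x,\rmd y)\le Sm\,\frac{v(x)\wedge v(y)}{v(x)}\,\theta(\rmd y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under E4(c), $\pi_l(W_l)$ is at most a constant times
$\pi_{l-1}(W_{l-1})$, hence finite. Finiteness along the processes needs a proof
only under E4(a). By invariance, $P^{(l)}$ maps absolutely continuous laws to
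absolutely continuous laws. The state $Y_{n+1}^{(l)}$ is drawn from
$P^{(l)}(Y_n^{(l)},\cdot)$, or equals $Y_n^{(l)}$, or equals some $Y_i^{(l-1)}$.
By induction on $l$ and $n$, its law is absolutely continuous, and the claim
follows.

(b) The first claim follows from $\pi(1/w)=1$. Since $\pi Q=\pi-\kappa\pi$, we
have $(\kappa\pi)\sum_{j<n}Q^j=\pi-\pi Q^n\le\pi$. Hence
$\pi(\kappa Rf)\le\pi(f)$. The measure $\kappa\pi$ is a multiple of
$(1\wedge w)\nu$, so $\nu((1\wedge w)Rf)<\infty$. This settles the case E4(a).

Under E4(b) we must also show that $Rf$ is finite everywhere. Here
$Q(x,\cdot)\le(1-\kappa(x))\delta_x+C(x)\,v\nu$, so the sums
$r_n=\sum_{j<n}Q^jf(x)$ satisfy
\[
r_{n+1}\le f(x)+(1-\kappa(x))\,r_n+C(x)\,\nu(vRf).
\]
As $\kappa(x)>0$, they are bounded.

Under E4(c), $\kappa\ge\kappa_0>0$ and $PW_k\le W_k+b$ for some constants
$\kappa_0$ and $b\ge0$. Then $QW_k\le(1-\kappa_0)W_k+b$, and
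$U=W_k/\kappa_0+b/\kappa_0^2$ satisfies $QU+W_k\le U$. Hence $RW_k\le U$, and
$U\in\cL_{W_{k-1}}$.

(c) Let $\alpha(x,y)=1\wedge(w(y)/w(x))$. Since $1/m\le G_{\theta,h}\le S$,
\[
S^{-1}g_h\,\alpha\le\rho_{\theta,h}\le Sm\,\alpha .
\]
For both choices of $v$ we have $\alpha(x,y)\le1\wedge(v(y)/v(x))$, which gives
the bound on $J_{\theta,h}$. If $w(y)\ge t$ then
$\alpha(x,y)\ge t\,(1\wedge w(x)^{-1})$. Moreover
$\int_{\{w\ge t\}}g_h(x,y)\theta(\rmd y)\ge1/m-S\theta(w<t)\ge1/(2m)$. Therefore
$J_{\theta,h}1\ge\kappa$, that is, $Q_{\theta,h}\le Q$.
\end{proof}

\subsection{Ergodic behavior of the ideal kernels}

Let $\cH_m$ be the set of ring systems $h$ with $\inf G_{\nu,h}\ge1/m$. For
$h\in\cH_m$, the {\em ideal} objects $\bar P_h,\bar Q_h,\bar J_h,\bar\rho_h$ are
obtained by taking $\theta=\nu$. Lemma~\ref{lem:killed}(c) applies to them.
Since $w(x)\bar\rho_h(x,y)$ is symmetric, $\bar J_h$ is reversible with respect
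to $\pi$, and so $\pi\bar P_h=\pi$. We call $f$ {\em normalized} if $|f|\le1$
and $\pi(f)=0$. The ideal kernels preserve this property.

\begin{lemma}\label{lem:ideal}
Let $(h_n)$ be a sequence in $\cH_m$ such that $P$ connects every pointwise
limit of a subsequence. For all $L\ge1$ and $\gamma>0$ there are $N$ and $n_1$
such that, for all $i_1,\dots,i_N\ge n_1$ and all normalized $f$,
\[
|\bar P_{h_{i_1}}\cdots\bar P_{h_{i_N}}f|\le Q^L1+\gamma\qquad\text{on }\X .
\]
\end{lemma}

\begin{proof}
{\em Step 1.} We claim that for every $\gamma'>0$ there are $d>0$ and $n_1$ such
that, for $n\ge n_1$ and normalized $f$,
\begin{equation}\label{eq:poincare}
\pi(f^2)\ge\gamma'\quad\Longrightarrow\quad
\pi(f^2)-\pi\big((\bar P_{h_n}f)^2\big)\ge d .
\end{equation}
Otherwise there are $n_i\to\infty$ and normalized $f_i$ with
$\pi(f_i^2)\ge\gamma'$ for which the difference tends to $0$. By Helly's
selection theorem we may assume that $h_{n_i}\to h$ pointwise. By dominated
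convergence, $h\in\cH_m$ and
$\|\bar P_{h_{n_i}}(x,\cdot)-\bar P_h(x,\cdot)\|_{\mathrm{TV}}\to0$ for every
$x$. With $F_i=\bar P_hf_i$ we get
\[
\iint\pi(\rmd x)\bar P_h(x,\rmd y)\,\big(f_i(y)-F_i(x)\big)^2
=\pi(f_i^2)-\pi(F_i^2)\to0 .
\]
The sets $A_\ell=\{h_\ell>0\}$ cover $\X$, and $\bar\rho_h>0$ on
$A_\ell\times A_\ell$. So, along a subsequence, $f_i(y)-F_i(x)\to0$ for
$\pi(\rmd x)P(x,\rmd y)$-a.e.\ $(x,y)$, and also for $\mu\otimes\mu$-a.e.\
$(x,y)\in A_\ell\times A_\ell$.

For each $\ell$ with $\mu(A_\ell)>0$, pick $x_\ell\in A_\ell$ for which this
convergence holds for a.e.\ $y\in A_\ell$. Extract a further subsequence so that
$F_i(x_\ell)\to c_\ell$. Then $f_i\to c_\ell$ a.e.\ on $A_\ell$, and
consequently $F_i\to c_\ell$ a.e.\ on $A_\ell$. Thus $f_i$ and $F_i$ converge
a.e.\ to the same function $f$. It is a.e.\ constant on each $A_\ell$, and
$f(x)=f(y)$ for $\pi(\rmd x)P(x,\rmd y)$-a.e.\ $(x,y)$. Hence $A=\{f>0\}$
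satisfies \eqref{eq:closed}. Since $\pi(f)=0$ and $\pi(f^2)\ge\gamma'$, we have
$0<\pi(A)<1$. This contradicts the fact that $P$ connects $h$.

{\em Step 2.} Since $\nu\ll\pi$, we can choose $\gamma'$ so that $|F|\le1$ and
$\pi(F^2)<\gamma'$ imply $\nu(|F|)\le\gamma/(LSm)$. Take $N>L+1/d$, and set
$F_s=\bar P_{h_{i_{s+1}}}\cdots\bar P_{h_{i_N}}f$. The ideal kernels contract
$L^2(\pi)$, so \eqref{eq:poincare} gives $\pi(F_s^2)<\gamma'$ for $s\le L$.
Decomposing according to the first jump,
\[
F_0=\bar Q_{h_{i_1}}\cdots\bar Q_{h_{i_L}}F_L
+\sum_{s=1}^L\bar Q_{h_{i_1}}\cdots\bar Q_{h_{i_{s-1}}}\bar J_{h_{i_s}}F_s .
\]
By Lemma~\ref{lem:killed}(c), the first term is bounded in absolute value by
$Q^L1$, and each of the others by $Sm\,\nu(|F_s|)\le\gamma/L$.
\end{proof}

\subsection{Bracketing}

Let $(\cA_n)$ be a deterministic sequence of sets of functions, all bounded by
one constant. We call it {\em bracketable} if for every $\gamma>0$ there is an
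integer $p$ such that each $\cA_n$ is covered by $p$ brackets
$\{a:a^-\le a\le a^+\}$ with $\nu(a^+-a^-)\le\gamma$. By truncation, the
functions $a^\pm$ can be taken bounded by the same constant. Therefore $\nu$ may
be replaced by the equivalent measure $\pi$ in this definition, and elementwise
sums and products of bracketable sequences are bracketable.

The monotone functions from $\Rset$ to $[0,1]$ have finite bracketing numbers in
$L^1$ of any probability measure \cite[Theorem 2.7.5]{vdVW}. By the Jordan
decomposition, the constant sequence $\cB_C$ is bracketable for every $C$.

If $\inf G_{\theta,h}\ge1/m$, truncating the ratio $w(y)/w(x)$ at $Sm$ does not
change the minimum in \eqref{eq:J}:
\begin{equation}\label{eq:rho}
\rho_{\theta,h}(x,y)=g_h(x,y)\Big[\frac1{G_{\theta,h}(x)}\wedge
\frac{(Sm)\wedge(w(y)/w(x))}{G_{\theta,h}(y)}\Big].
\end{equation}

\begin{lemma}\label{lem:bracket}
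There is a constant $C$ such that $\bar\rho_h(x,\cdot)$ and
$\bar\rho_h(\cdot,y)$ belong to $\cB_C$ for all $x,y\in\X$ and $h\in\cH_m$. For
every $s\ge0$ and every deterministic sequence $(f_n)$ with $|f_n|\le1$, the
sets
\[
\cA^s_n=\{\bar P_{h^1}\cdots\bar P_{h^s}f_n:\ h^1,\dots,h^s\in\cH_m\}
\]
form a bracketable sequence.
\end{lemma}

\begin{proof}
Fix one of the two variables in \eqref{eq:rho}. As functions of the other one,
$g_h$ and $G_{\nu,h}$ lie in $\cB_{2S}$, $1/G_{\nu,h}$ lies in $\cB_{2Sm^2}$,
and by E1 the truncated ratio is a monotone function of $\pi_u$ bounded by $Sm$.
Products and minima preserve bounded variation, which gives the first claim.

It follows that $\bar J_ha\in\cB_C$ whenever $|a|\le1$. The second claim is
obvious for $s=0$. For the induction step, write
\[
\bar P_ha=(1-\eps)Pa+\bar J_ha+(\eps-\bar J_h1)\,a ,
\]
and note that $P$ maps a bracket into a bracket of the same width in $L^1(\pi)$.
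\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{app:proof}

We prove the following properties by induction on $k$. All the functions in them
are deterministic.
\begin{itemize}
\item[{\bf R1}]$(k)$ For every $f\in\cC_k$, $\theta_n^{(k)}(f)\to\pi_k(f)$ a.s.
\item[{\bf R2}]$(k)$ If $\phi_n\ge0$ and $\sum_n\phi_n\in\cC_k$, then
$\sum_n\theta^{(k)}_n(\phi_n)<\infty$ a.s.
\item[{\bf R3}]$(k)$ For every uniformly bounded sequence $(f_n)$,
\[
\frac1n\max_{p\le n}\Big|\sum_{i=1}^p\big(f_n(Y_i^{(k)})-\pi_k(f_n)\big)\Big|\to0
\quad\text{a.s.}
\]
\end{itemize}
Part (a) of the theorem is R1$(k)$ applied to the positive and negative parts of
$f$. In R3 it is enough to treat $|f_n|\le1$ with $\pi_k(f_n)=0$. In R2, set
$\psi_i=\sum_{n\ge i}\phi_n/n$. The sequence $(\psi_i)$ is nonincreasing, and
\begin{equation}\label{eq:psi}
\sum_i\psi_i=\sum_n\phi_n,\qquad
\sum_n\theta_n^{(k)}(\phi_n)=\sum_i\psi_i(Y^{(k)}_i).
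\end{equation}

We use two standard martingale arguments; the second is a conditional form of
Kolmogorov's truncation. Let $\chi(z)=z^2\wedge1$. For $z\ge0$,
\begin{equation}\label{eq:chi}
\sum_{n\ge1}\chi(z/n)\le\int_0^\infty\chi(z/s)\,\rmd s=2z .
\end{equation}

\begin{lemma}\label{lem:mart}
Let $(\cE_j)$ be a filtration.
\begin{enumerate}[(a)]
\item If $(Z_j)$ is adapted and $|f_n|\le1$, then a.s., for every $N\ge1$,
\[
\max_{p\le n}\Big|\sum_{i=1}^p\big(f_n(Z_i)-\PE[f_n(Z_{i+N})\,|\,\cE_i]\big)\Big|=o(n).
\]
\item Let $U_j\ge0$ be finite and $\cE_{j+1}$-measurable. Let $b_j>0$ be
$\cE_j$-measurable and increase to infinity. If
$\sum_j\PE[\chi(U_j/b_j)\,|\,\cE_j]<\infty$ a.s., then a.s.
\[
\sum_{j\le n}U_j\le\sum_{j\le n}\PE[U_j\,|\,\cE_j]+o(b_n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $f_n(Z_i)$ by $f_n(Z_{i+N})$ changes the sum by at most $2N$. The
new sum splits, according to the residue of $i$ modulo $N$, into $N$ martingales
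with increments bounded by $2$. Apply the Azuma--Hoeffding inequality, a union
bound over $p$ and the Borel--Cantelli lemma.

(b) By the conditional Borel--Cantelli lemma, $U_j\le b_j$ for large $j$. The
martingale with increments
$b_j^{-1}(U_j\wedge b_j-\PE[U_j\wedge b_j\,|\,\cE_j])$ has summable conditional
variances, so it converges a.s.\ (see \cite[Chapter 2]{HH} for both facts).
Kronecker's lemma concludes the proof.
\end{proof}

\subsection{The first level}

Since $P^{(1)}$ is positive Harris, the s-LLN holds for every integrable function
and every initial distribution \cite[Theorem 17.0.1]{MT}. This is R1$(1)$.

For R2$(1)$, stationarity gives
$\int\pi_1(\rmd x)\PE_x[\sum_i\psi_i(Y_i^{(1)})]=\pi_1(\sum_i\psi_i)<\infty$.
The set of $x$ at which the inner expectation is finite therefore has full
measure, and the chain enters it at an a.s.\ finite time $\tau$. By the strong
Markov property,
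$\sum_{i\ge1}\psi_{\tau+i}(Y^{(1)}_{\tau+i})\le\sum_{i\ge1}\psi_i(Y^{(1)}_{\tau+i})<\infty$
a.s. The first $\tau$ terms in \eqref{eq:psi} are finite by
Lemma~\ref{lem:killed}(a).

For R3$(1)$, let
$\Delta_N(x)=\|N^{-1}\sum_{s=1}^N(P^{(1)})^s(x,\cdot)-\pi_1\|_{\mathrm{TV}}$.
For a positive Harris chain, $\Delta_N\to0$ pointwise
\cite[Theorem 13.3.4]{MT}. Average Lemma~\ref{lem:mart}(a) over the lags
$1,\dots,N$. The upper limit in R3$(1)$ is then at most
$\lim_n\theta_n^{(1)}(\Delta_N)=\pi_1(\Delta_N)$, which tends to $0$ as
$N\to\infty$.

\subsection{Setting of the induction step}

Let $k\ge2$ and assume R1--R3 at level $k-1$. We write
$X_n,\theta_n,h_n,P_n,\cG$ for
$Y_n^{(k)},\theta_n^{(k-1)},h_n^{(k)},P_n^{(k)},\cG^{(k)}$. Applying R3$(k-1)$
to the endpoints of the brackets shows that, for every bracketable $(\cA_n)$ and
every $\eta\in(0,1)$,
\begin{equation}\label{eq:ulln}
\max_{\eta n\le i\le n}\ \sup_{a\in\cA_n}|\theta_i(a)-\nu(a)|\to0\quad\text{a.s.}
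\end{equation}
With $\cA_n=\cB_2$ this gives
\begin{equation}\label{eq:G}
\sup_x|G_{\theta_n,h_n}(x)-G_{\nu,h_n}(x)|
\le\sum_\ell|\theta_n(h_{n,\ell})-\nu(h_{n,\ell})|\to0\quad\text{a.s.}
\end{equation}
By E3(a), the events $\Omega_m=\{\liminf_n\inf G_{\theta_n,h_n}>1/m\}\in\cG$
increase to an event of probability one. Conditioning on $\Omega_m$ does not
change the law of $X$ given $\cG$. To prove almost sure statements we may thus
fix $m$, work under $\PP(\cdot\,|\,\Omega_m)$, and use
Appendix~\ref{app:kernels} with this $m$.

Set $M=2Sm$ and $V=R(1/v)$, so that $QV+1/v=V$. By Lemma~\ref{lem:killed}(b),
$vV\in\cC_{k-1}$. By dominated convergence there is $v_0\in(0,1)$ such that
\[
M\nu\big((v_0\wedge v)V\big)<\tfrac12\qquad\text{and}\qquad
\pi(D)>0,\quad\text{where }D=\{v\ge v_0\}.
\]
Let $B=1+M\nu(vV)/v_0$. By R1$(k-1)$ and \eqref{eq:G}, there is a finite
$\cG$-measurable time $n_0\ge1$ such that for all $n\ge n_0$, the pair
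$(\theta_n,h_n)$ satisfies the conditions of Lemma~\ref{lem:killed}(c),
$h_n\in\cH_m$, and
\begin{equation}\label{eq:n0}
M\theta_n\big((v_0\wedge v)V\big)\le\tfrac12,\qquad M\theta_n(vV)\le v_0B .
\end{equation}
For $n\ge n_0$, write $P_n=Q_n+J_n$ as in \eqref{eq:P}, and define
\[
\hat J_n(x,\rmd y)=M\,\frac{v(x)\wedge v(y)}{v(x)}\,\theta_n(\rmd y).
\]
Since $\theta_i\le2\theta_n$ for $n/2\le i\le n$, Lemma~\ref{lem:killed}(c)
gives
\begin{equation}\label{eq:dom}
Q_i\le Q\quad\text{and}\quad J_i\le\hat J_n\qquad
\text{for }n_0\vee(n/2)\le i\le n .
\end{equation}
From the definition of $\hat J_n$ and \eqref{eq:n0}, for $n\ge n_0$ and
$\phi\ge0$,
\begin{equation}\label{eq:drift}
\hat J_n\phi\le\frac{M\theta_n(v\phi)}v,\qquad
\hat J_nV\le\frac{\un_{D^c}}{2v}+B\un_D .
\end{equation}
These inequalities play the role of a drift condition.

Let $I_{n+1}=1$ if the transition from $X_n$ to $X_{n+1}$ is an accepted jump,
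and $I_{n+1}=0$ otherwise. Set $\cF_n=\cG\vee\sigma(X_i,I_i:i\le n)$ and
$\PE_0=\PE[\,\cdot\,|\,\cF_{n_0}]$. Let $\sigma_0=n_0$, and let
$\sigma_1<\sigma_2<\cdots$ be the times $n>n_0$ at which $I_n=1$. Between two
such times the process evolves with the kernels $Q_i\le Q$. Hence, for
$\phi\ge0$,
\begin{equation}\label{eq:exc}
\PE\Big[\sum_{\sigma_j\le i<\sigma_{j+1}}\phi(X_i)\,\Big|\,\cF_{\sigma_j}\Big]
\le R\phi(X_{\sigma_j}).
\end{equation}
By Lemma~\ref{lem:killed}(a,b), $Rf$ is a.s.\ finite along all the processes
when $f\in\cC_k$. Taking $\phi=1$, we see by induction on $j$ that all the
$\sigma_j$ are finite a.s.

\subsection{Proof of R2$(k)$}

\begin{lemma}\label{lem:sum}
If $(\phi_n)$ is a nonincreasing sequence of nonnegative functions such that
$v\sum_n\phi_n\in\cC_{k-1}$, then
$\PE_0\big[\sum_{n>n_0}I_n\phi_n(X_n)\big]<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $u_n=\PE_0[1/v(X_n)]$. By \eqref{eq:dom} and \eqref{eq:drift},
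$P_nV+1/(2v)\le V+B$ for $n\ge n_0$. Summing these inequalities gives
\[
\sum_{i=n_0}^nu_i\le Zn,\qquad\text{where }Z=2V(X_{n_0})+2B<\infty\ \text{a.s.}
\]
Also
$\PE_0[I_{n+1}\phi_{n+1}(X_{n+1})]\le\PE_0[\hat J_n\phi_n(X_n)]\le Mu_n\theta_n(v\phi_n)$.
For $2^s\le n<2^{s+1}$ we have
$\theta_n(v\phi_n)\le2\theta_{2^{s+1}}(v\phi_{2^s})$. The expectation in the
statement is therefore at most
\[
4MZ\sum_{s\ge0}\theta_{2^{s+1}}\big(2^sv\phi_{2^s}\big).
\]
Since $\sum_s2^s\phi_{2^s}\le2\sum_n\phi_n$, this is finite by R2$(k-1)$.
\end{proof}

Let $(\psi_i)$ be as in \eqref{eq:psi}, with $\sum_i\psi_i\in\cC_k$. This
sequence is nonincreasing, so \eqref{eq:exc} gives
\[
\PE_0\Big[\sum_{i\ge n_0}\psi_i(X_i)\Big]\le R\psi_{n_0}(X_{n_0})
+\PE_0\Big[\sum_{n>n_0}I_n\,R\psi_n(X_n)\Big].
\]
The right-hand side is a.s.\ finite by Lemma~\ref{lem:sum}, because
$v\sum_nR\psi_n\in\cC_{k-1}$. The terms with $i<n_0$ are finite by
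Lemma~\ref{lem:killed}(a). This proves R2$(k)$.

\subsection{An upper bound on time averages}

\begin{lemma}\label{lem:upper}
For every $f\in\cC_k$,
$\ \limsup_n\frac1n\sum_{i=1}^nf(X_i)\le2BM\,\nu(vRf)$ a.s.
\end{lemma}

\begin{proof}
Let $\zeta_j=\sum_{\sigma_j\le i<\sigma_{j+1}}f(X_i)$. Let $\zeta$ be the sum of
$f$ along the whole path of a killed chain with kernel $Q$, and set
$\phi_n(y)=\PE^Q_y[\chi(\zeta/n)]$, where $y$ is the starting point. The
sequence $(\phi_n)$ is nonincreasing, and $\sum_n\phi_n\le2Rf$ by
\eqref{eq:chi}. We claim that
\[
\PE[\chi(\zeta_j/\sigma_j)\,|\,\cF_{\sigma_j}]\le\phi_{\sigma_j}(X_{\sigma_j}).
\]
To see this, write $\chi(\zeta_j/\sigma_j)$ as a telescoping sum along the
partial sums of $\zeta_j$. Its $i$-th term is a nonnegative function of
$(X_{\sigma_j},\dots,X_{\sigma_j+i})$ multiplied by
$\un_{\{\sigma_{j+1}>\sigma_j+i\}}$. The conditional expectation of this term is
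an integral against the kernels $Q_{\sigma_j},\dots,Q_{\sigma_j+i-1}$, and it
can only increase when they are replaced by $Q$. This proves the claim.

By the claim and Lemma~\ref{lem:sum}, we can apply Lemma~\ref{lem:mart}(b) with
$U_j=\zeta_j$, $b_j=\sigma_j$ and $\cE_j=\cF_{\sigma_j}$. Using \eqref{eq:exc},
\[
\sum_{i\le n}f(X_i)\le O(1)+\sum_{j\ge1:\,\sigma_j\le n}\zeta_j
\le\sum_{n_0<i\le n}I_i\,Rf(X_i)+o(n)\quad\text{a.s.}
\]
We apply Lemma~\ref{lem:mart}(b) a second time, with
$U_i=\un_{\{i\ge n_0\}}I_{i+1}Rf(X_{i+1})$, $b_i=i+1$ and $\cE_i=\cF_i$. Its
hypothesis follows from Lemma~\ref{lem:sum} for the functions $\chi(Rf/n)$,
whose sum is at most $2Rf$. We obtain
\begin{equation}\label{eq:comp}
\sum_{i\le n}f(X_i)\le\sum_{n_0\le i<n}J_iRf(X_i)+o(n)\quad\text{a.s.}
\end{equation}

Take first $f=1/v$, so that $Rf=V$, and let $\Sigma_n=\sum_{i=1}^n1/v(X_i)$. By
\eqref{eq:comp} and \eqref{eq:drift}, $\Sigma_n\le\Sigma_n/2+Bn+o(n)$. Hence
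$\limsup_n\Sigma_n/n\le2B$. For a general $f$, insert in \eqref{eq:comp} the
bound $J_iRf\le M\theta_i(vRf)/v$. The result follows, since
$\theta_i(vRf)\to\nu(vRf)$ by R1$(k-1)$.
\end{proof}

\subsection{Proof of R3$(k)$ and R1$(k)$}

\begin{lemma}\label{lem:window}
Let $(f_n)$ be a deterministic sequence of normalized functions, $L\ge1$, and
$\gamma,\eta\in(0,1)$. With probability one there is $N$ such that, for all
large $n$ and all $i_1,\dots,i_N\in[\eta n,n]$,
\[
|P_{i_1}\cdots P_{i_N}f_n|\le Q^L1+2\gamma\qquad\text{on }\X .
\]
\end{lemma}

\begin{proof}
Write $\bar P_i$ and $\bar\rho_i$ for $\bar P_{h_i}$ and $\bar\rho_{h_i}$. For
$i\ge n_0$,
\[
P_ia(x)=(1-\eps)Pa(x)+\eps a(x)
+\eps\int\rho_{\theta_i,h_i}(x,y)\big(a(y)-a(x)\big)\theta_i(\rmd y),
\]
and the same formula holds for $\bar P_i$ with $\nu$ in place of $\theta_i$.
Hence, if $|a|\le1$,
\[
|(P_i-\bar P_i)a(x)|\le2\sup|\rho_{\theta_i,h_i}-\bar\rho_i|
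+\big|(\theta_i-\nu)\big(\bar\rho_i(x,\cdot)\,a\big)\big|
+\big|(\theta_i-\nu)\big(\bar\rho_i(x,\cdot)\big)\big| .
\]
The first term tends to $0$ by \eqref{eq:rho} and \eqref{eq:G}. The other two
are controlled by Lemma~\ref{lem:bracket} and by \eqref{eq:ulln}, applied to
$\cB_C\cdot\cA^s_n$ and to $\cB_C$. So, a.s., for every $s\ge0$,
\[
\max_{\eta n\le i\le n}\ \sup_{a\in\cA_n^s}\ \sup_x|(P_i-\bar P_i)a(x)|\to0 .
\]
It follows that a.s., for every $N$, the difference
\[
P_{i_1}\cdots P_{i_N}f_n-\bar P_{i_1}\cdots\bar P_{i_N}f_n
=\sum_{s=1}^NP_{i_1}\cdots P_{i_{s-1}}(P_{i_s}-\bar P_{i_s})
\bar P_{i_{s+1}}\cdots\bar P_{i_N}f_n
\]
tends to $0$ uniformly on $\X$ and in $i_1,\dots,i_N\in[\eta n,n]$. By E3(b),
Lemma~\ref{lem:ideal} applies to almost every realization of $(h_n)_{n\ge n_0}$,
and it provides $N$.
\end{proof}

Since $\nu(vR1)<\infty$, we have
\begin{equation}\label{eq:eL}
e_L:=\nu(vRQ^L1)=\sum_{j\ge L}\nu(vQ^j1)\to0\qquad(L\to\infty).
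\end{equation}
Let $(f_n)$ be normalized. We have
$\PE[f_n(X_{i+N})\,|\,\cF_i]=P_i\cdots P_{i+N-1}f_n(X_i)$. We bound this by
Lemma~\ref{lem:window} if $\eta n\le i\le n-N$, and by $1$ otherwise.
Lemma~\ref{lem:mart}(a) holds for all $N$ simultaneously. Together with
Lemma~\ref{lem:upper} for $f=Q^L1$, it gives
\[
\limsup_n\frac1n\max_{p\le n}\Big|\sum_{i=1}^pf_n(X_i)\Big|
\le\eta+2\gamma+2BMe_L\quad\text{a.s.}
\]
Letting $\eta,\gamma\to0$ and $L\to\infty$ proves R3$(k)$.

Now let $f\in\cC_k$, and write $f=(f\wedge c)+(f-c)_+$ with $c$ an integer. By
R3$(k)$, the averages of $f\wedge c$ converge to $\pi(f\wedge c)$. By
Lemma~\ref{lem:upper}, the upper limit of the averages of $(f-c)_+$ is at most
$2BM\nu(vR(f-c)_+)$. This tends to $0$ as $c\to\infty$, because $f$ is
integrable for the measure $(v\nu)R$. This proves R1$(k)$ and completes the
induction.

\subsection{Proof of Theorem~\ref{theo:main}(b) and (c)}

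\begin{lemma}\label{lem:tight}
For every $L\ge1$,
$\ \limsup_n\PE[Q^L1(X_n)\,|\,\cG]\le v_0^{-1}M(1+2B)\,e_L$ a.s.
\end{lemma}

\begin{proof}
Let $\Lambda_n$ be the event that $X_i\in D$ and $I_{i+1}=1$ for some
$i\in[n/2,n)$. We have $J_i1\ge\kappa$ for $i\ge n_0$. By the law of large
numbers for bounded martingale differences, and then by R1$(k)$,
\[
\sum_{n/2\le i<n}\un_D(X_i)I_{i+1}\ge\sum_{n/2\le i<n}(\kappa\un_D)(X_i)-o(n)
=\frac n2\,\pi(\kappa\un_D)-o(n)\quad\text{a.s.}
\]
So $\Lambda_n$ occurs for all large $n$, and $\PP(\Lambda_n^c\,|\,\cG)\to0$ a.s.

Let $n\ge2n_0$, $\phi=Q^L1$ and $T=Q+\un_{D^c}\hat J_n$. We decompose
$\Lambda_n$ according to the last index $i$ which realizes it. By
\eqref{eq:dom}, the jump at time $i$ is dominated by the measure
$v_0^{-1}M\,v\theta_n$. Each later step $l$ is governed by
$Q_l+\un_{D^c}J_l\le T$. Hence
\[
\PE[\phi(X_n)\un_{\Lambda_n}\,|\,\cG]
\le v_0^{-1}M\,\theta_n\Big(v\sum_{s\ge0}T^s\phi\Big).
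\]
Let $c=2M\theta_n(vR\phi)$. By \eqref{eq:drift},
\[
TR\phi+\phi\le R\phi+\frac c{2v}\qquad\text{and}\qquad TV+\frac1{2v}\le V .
\]
Thus $U=R\phi+cV$ satisfies $TU+\phi\le U$, and so $\sum_sT^s\phi\le U$. By
\eqref{eq:n0}, $\theta_n(vU)\le(1+2B)\theta_n(vR\phi)$. Finally
$\theta_n(vR\phi)\to e_L$ by R1$(k-1)$.
\end{proof}

Let $(f_n)$ be a deterministic sequence of normalized functions. For $n\ge N$,
\[
\PE[f_n(X_n)\,|\,\cG]
=(\delta_{X_0}P_0\cdots P_{n-N-1})(P_{n-N}\cdots P_{n-1}f_n).
\]
Lemmas~\ref{lem:window} and~\ref{lem:tight}, together with \eqref{eq:eL}, show
that this tends to $0$ a.s.\ on each $\Omega_m$, hence $\PP$-a.s. A constant
sequence gives the first claim in (c). By dominated convergence,
$\PE[f_n(X_n)]\to0$. We obtain (b) by choosing $f_n=\un_{A_n}-\pi(A_n)$, where
$A_n$ maximizes $\PP(X_n\in A)-\pi(A)$.

Finally, let $n\ge n_0$ and let $\varpi$ be an invariant probability measure of
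$P_n$. For every $s$, $\varpi=\varpi Q_n^s+\varpi J_n\sum_{i<s}Q_n^i$. The
measures $\varpi Q_n^s$ decrease to a $Q_n$-invariant finite measure, which is
zero because $Q_n1<1$ everywhere. Hence $\varpi\le\varpi J_nR$. In particular
$\varpi(1/v)\le\varpi(J_nV)\le M\theta_n(V)<\infty$, and \eqref{eq:drift} then
gives $\varpi(1/v)\le2B$. Using \eqref{eq:drift} once more,
\[
\varpi(Q^L1)\le2BM\,\theta_n(vRQ^L1).
\]
For a normalized $f$, Lemma~\ref{lem:window} now yields
$\limsup_n|\varpi_n(f)|=\limsup_n|\varpi_n(P_n^Nf)|\le2BMe_L+2\gamma$. This
proves the second claim in (c). \qed

\section{Proofs of the propositions and corollaries}\label{app:props}

\subsection{Proof of Proposition~\ref{prop:rings}}

We argue by induction on $k$. Suppose that E3(a) holds at the levels
$2,\dots,k-1$. Then Appendix~\ref{app:proof} gives R3$(k-1)$, hence
\eqref{eq:ulln} for $\cB_2$. If $\pi_u(x)\in H_{n,\ell}$, then
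$h_{n,\ell}(x)=1$, and so
\[
G_{\theta_n,h_n}(x)\ge\theta_n(h_{n,\ell})\ge\theta_n(\pi_u\in H_{n,\ell}).
\]
Case (i) follows from the first inequality.

In case (ii), let $F_n$ and $F$ be the distribution functions of $\pi_u$ under
$\theta_n$ and $\pi_{k-1}$. By \eqref{eq:ulln}, $F_n\to F$ uniformly a.s. The
last ring has empirical mass at least $1-p_{S-1}$. If $\ell<S$ and
$H_{n,\ell}\ne\emptyset$, then
$F_n(\xi_{n,\ell-1}-)\le p_{\ell-1}\le F_n(\xi_{n,\ell}-)$, so that
\[
\theta_n(\pi_u\in H_{n,\ell})\ge F_n(\xi_{n,\ell}-)-p_{\ell-1}\ge0 .
\]
If E3(a) fails at level $k$, then $F(\xi_{n,\ell}-)\to p_{\ell-1}$ along a
subsequence, for some $\ell<S$. On the other hand,
$\liminf_nF(\xi_{n,\ell})\ge p_\ell$. Since $F$ has finitely many jumps larger
than $(p_\ell-p_{\ell-1})/2$, the boundary $\xi_{n,\ell}$ is equal to a constant
$s$ along a further subsequence. This $s$ satisfies \eqref{eq:atom}, a
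contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:cex:rings}}

{\em The example.} Let $\X=\{o,z\}\cup\{x_j,y_j:j\ge1\}$ and $n_j=16^{4^j}$, so
that $n_j=n_{j-1}^4$. Set
\[
\pi_u(z)=1,\qquad\pi_u(x_j)=\pi_u(y_j)=2-\frac1{j+1},\qquad\pi_u(o)=2 .
\]
Define $\nu$ by $\nu(o)=2/3$ and $\nu(x_j)=\nu(y_j)=n_j^{-1/4}$, the remaining
mass being put on $z$. Take $\mu=\pi_u^{-\beta_1}\nu$, so that $\pi_1=\nu$. Then
$\pi=\pi_2$ satisfies $\pi(o)\ge2/3$ and $\pi(y_j)/\pi(o)\ge n_j^{-1/4}/2$.

Let $r(o)=r(z)=1$, $r(x_j)=r(y_j)=n_j^{-3/4}$, and
\[
P^{(1)}(x,\cdot)=(1-r(x))\delta_x+r(x)\lambda,\qquad\lambda=r\nu/\nu(r).
\]
Note that $2/3\le\nu(r)\le1$. For $P=P^{(2)}$, take
\[
P(x_j,y_j)=P(y_j,x_j)=P(y_j,o)=n_j^{-3/4},\qquad P(z,o)=1,
\]
and $P(o,x)=\pi(x)P(x,o)/\pi(o)$ for $x\ne o$. All remaining mass is put on the
diagonal. Both kernels are reversible, irreducible and aperiodic, and
$P(o,y_j)\ge1/(2n_j)$. Both processes start at $o$. Below, $n=n_j$ and
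$j\to\infty$.

{\em The first level.} The path $(Y_i^{(1)})_{i\ge1}$ is a concatenation of
i.i.d.\ sojourns. A sojourn has a location $Z\sim\lambda$ and, given $Z$, a
geometric length $T$ with mean $1/r(Z)$. Thus
$\PE[T\un_{\{Z=x\}}]=\nu(x)/\nu(r)$ and $\PE[T]\le3/2$. Let $N_i$ be the number
of times $1\le l\le i$ with $Y_l^{(1)}\ne o$. During a sojourn, $N_i-i/3$ varies
monotonically, by a total amount $\Delta=T(\un_{\{Z\ne o\}}-1/3)$ which has mean
zero.

Call a sojourn {\em rare} if $Z\in\{x_l,y_l:l\ge j\}$; this has probability
$O(1/n)$. Let $\Delta'=0$ for a rare sojourn and $\Delta'=\Delta$ otherwise.
Then
\[
|\PE[\Delta']|\le2\sum_{l\ge j}n_l^{-1/4}\le3n^{-1/4},\qquad
\PE[\Delta'^2]\le3n_{j-1}^{3/4}\le3n^{1/4}.
\]
By Kolmogorov's inequality, with probability tending to one, the first $4n$
partial sums of the $\Delta'$ are bounded by $13n^{3/4}$ in absolute value. Also
with probability tending to one, the first $n$ sojourns end before time $2n$.

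Consider next the event that exactly one of the first $4n$ sojourns is rare, and
that it is among the first $n$, is located at $x_j$, and has length
$T_\star\in[40n^{3/4},41n^{3/4}]$. Its probability is bounded away from zero,
because $\lambda(x_j)\ge1/n$. The intersection $\Omega'_j$ of these three events
thus has probability bounded away from zero for large $j$.

On $\Omega'_j$, for $2n\le i\le4n$, we have $|N_i-i/3-2T_\star/3|\le13n^{3/4}$.
Hence, for large $j$,
\[
0<N_i-T_\star<i/3<N_i<2i/3 .
\]
This means that $\xi_{i,1}=\pi_u(x_j)$, that $\xi_{i,2}=2$, and that all three
rings have been visited by $Y^{(1)}$. The only visited state of the middle ring
is $x_j$.

{\em The second level.} We condition on $\cG^{(2)}$ and work on $\Omega'_j$. Let
$\tau$ be the first time $i\ge2n$ at which $Y_i^{(2)}\in\{x_j,y_j\}$. Each visit
to $o$ is followed by a move to $y_j$ with probability at least $(1-\eps)/(2n)$.
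So, with probability at least $1-e^{-(1-\eps)/4}$, either $o$ is visited fewer
than $n/2$ times during $[2n,3n)$, or $\tau\le3n$.

Suppose that $\tau\le3n$. Until time $4n$, every jump attempted from
$\{x_j,y_j\}$ leads to $x_j$. Let $q_l$ be the probability, given the past at
time $\tau$, of being at $y_j$ at time $\tau+l$ without having left this pair.
Then $q_{l+1}\le(1-\eps)q_l+n^{-3/4}$ as long as $\tau+l\le4n$. The pair can be
left only from $y_j$, so the probability of leaving it before time $4n$ is at
most
\[
n^{-3/4}\sum_{l\le4n-\tau}q_l\le n^{-3/4}(1+2n^{1/4})/\eps\to0 .
\]
Consequently, with probability bounded away from zero, $o$ is visited fewer than
$n/2$ times during one of the intervals $[2n,3n)$ and $[3n,4n)$. Since
$\pi(o)\ge2/3$, the weak law of large numbers fails for $\un_{\{o\}}$. \qed

\subsection{Proof of Proposition~\ref{prop:cex:start}}

Let $\mathbb T=\Rset/\mathbb Z$, identified with $(-1/2,1/2]$. Let $\mu$ be the
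Lebesgue measure and $\pi_u=1$ on $\mathbb T$, and use the ladder
\eqref{eq:ladder}. Take $P^{(1)}(x,\cdot)=(\delta_x+\mu)/2$, start both
processes at $0$, and write $X=Y^{(2)}$. With a single ring, E3 holds. We work
on the event $\{Y_1^{(1)}=0\}$, which has probability $1/2$. If
$X_n\in\mathbb T$, the conditional probability that $X_{n+1}=0$ is then at least
$\eps/n$.

(a) Let $\X=\mathbb T$, and let $P^{(2)}$ be the random walk whose increments
have a density proportional to $1/(|x|\log^2|x|)$. This density is bounded
below, so $P^{(2)}$ is uniformly ergodic. Given the past at time $n$, the event
$0<|X_{n+2}|\le n^{-4}$ has probability at least $c/(n\log n)$ for some $c>0$.
By the conditional Borel--Cantelli lemma along even $n$, it occurs infinitely
often. For the integrable function $f(x)=|x|^{-1/2}$, with $f(0)=0$, this gives
$f(X_{n+2})\ge n^2$ infinitely often.

(b) Add to $\mathbb T$ states $z_2,z_3,\dots$ of $\mu$-measure zero, with
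$\pi_u(z_j)$ chosen so that $w_2(z_j)=j$. Let $P^{(2)}(x,\cdot)=\mu$ for
$x\in\mathbb T\setminus\{0\}$, and
\[
P^{(2)}(0,\cdot)\propto\sum_{j\ge2}\frac{\delta_{z_j}}{j\log^2j},\qquad
P^{(2)}(z_j,\cdot)=\Big(1-\frac1j\Big)\delta_{z_j}+\frac1j\,\mu .
\]
Take $A=\mathbb T$. On the event $\liminf_n\theta_n^{(2)}(A)>0$, summation by
parts gives $\sum_n\un_A(X_n)/(n\log n)=\infty$. Arguing as in (a), along even
or odd $n$, we find that infinitely often $X_{n+2}=z_j$ with $j\ge n^4$. The
process leaves $z_j$ with probability $1/j$ at each step. By the Borel--Cantelli
lemma, all but finitely many of these visits last at least $n^2$ more steps.
This forces $\liminf_n\theta_n^{(2)}(A)=0$. Hence this lower limit vanishes
a.s.\ on $\{Y_1^{(1)}=0\}$. \qed

\subsection{Proof of Corollaries~\ref{cor:EE} and~\ref{cor:AEE}}

For fixed hard rings, a set $A$ satisfying \eqref{eq:closed} is a.e.\ a union of
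rings. The stationary flow of $P^{(k)}$ from $A$ to $A^c$ is zero, and by
invariance so is the flow from $A^c$ to $A$. Hence E3(b) holds when the graphs
$\Gamma_k$ are connected. Proposition~\ref{prop:rings}(i) and
Theorem~\ref{theo:main} give the sufficiency in Corollary~\ref{cor:EE}(a). They
also give Corollary~\ref{cor:EE}(b), using E4(c) with $W_k\equiv1$.

Conversely, suppose that $\Gamma_k$ is not connected, and let $A$ be the union
of the rings in one component. Jumps preserve $\un_A$, and so do local moves
from $\mu$-a.e.\ point. Under E4(a) the law of each $Y_n^{(k)}$ is absolutely
continuous, by the proof of Lemma~\ref{lem:killed}(a). So $\un_A(Y_n^{(k)})$ is
a.s.\ constant in $n$, whereas $0<\pi_k(A)<1$.

In Corollary~\ref{cor:AEE}, each $P^{(k)}$ is a $\pi_k$-irreducible
Metropolis--Hastings kernel, hence Harris recurrent \cite[Corollary 2]{Tierney}.
This gives E2 and, by Section~\ref{sec:E3}, E3(b). Condition E4(b) was checked
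in Section~\ref{sec:E4}, and E3(a) follows from
Proposition~\ref{prop:rings}(ii). Theorem~\ref{theo:main} applies. \qed

\end{document}
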